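\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{On the decomposition of Vervaat bridges:\\ a proof by the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} The Vervaat transform of a continuous path exchanges the portions before and after its first minimum. Pitman and Tang proved that it turns a Brownian bridge with negative endpoint into a Brownian excursion followed by a first passage bridge. We give a short proof based on the strong Markov property and Fubini's theorem. The path is cut at the hitting time of a uniform level within $\delta$ of its minimum, the resulting law is computed exactly, and $\delta$ is sent to $0$. The proof uses no discrete approximation, no excursion measure and no decomposition at the minimum. Vervaat's original theorem is not assumed, and follows as a corollary.

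\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $w$ be a continuous function on $[0,1]$ with $w(0)=0$, and let $\tau$ be the first time at which it is minimal. Its \emph{Vervaat transform} is the path
$$
V(w)(s):=\left\{\begin{array}{lcl}
w(\tau+s)-w(\tau) & \mbox{for} & 0\le s\le 1-\tau,\\
w(1)-w(\tau)+w(\tau+s-1) & \mbox{for} & 1-\tau\le s\le 1.
\end{array}\right.
$$
Write $B^{\lambda,br}$ for the Brownian bridge of length $1$ from $0$ to $\lambda$. The classical result on this transform concerns $\lambda=0$.

\begin{theorem}\label{Vervaat}\cite{Vervaat}
The process $V(B^{0,br})$ is a Brownian excursion of length $1$.
\end{theorem}

Interest in other endpoints came from the quantile transform of Assaf et al.\ \cite{AFP}. Pitman and Tang \cite[Theorem 1.3]{PT} found the following description of the \emph{Vervaat bridge} $V(B^{\lambda,br})$, and our purpose is to prove it in an elementary way.

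\begin{theorem}\label{main}\cite{PT}
Fix $\lambda<0$, and let $Z^\lambda$ be the first positive zero of $V(B^{\lambda,br})$. Then $Z^\lambda$ has density
\begin{equation}\label{density}
f_{Z^\lambda}(z)=\frac{|\lambda|}{\sqrt{2\pi z(1-z)^3}}\exp\left(-\frac{\lambda^2z}{2(1-z)}\right),\qquad 0<z<1.
\end{equation}
Conditionally on $Z^\lambda=z$, the restrictions of $V(B^{\lambda,br})$ to $[0,z]$ and $[z,1]$ are independent, and
\begin{itemize}
\item the first is a Brownian excursion of length $z$;
\item the second is a first passage bridge from $0$ to $\lambda$ of length $1-z$.
\end{itemize}
\end{theorem}

The proof in \cite{PT} starts from a bijection for lattice paths taken from \cite{AFP}. It then needs a local limit estimate and invariance principles for conditioned walks. Lupu, Pitman and Tang \cite[Section 2.2]{LPT} gave a second proof, the simplest we know of. It is brief because it quotes two substantial results: the agreement formula of Pitman and Yor \cite{PY}, which decomposes a bridge at its minimum, and Theorem \ref{Vervaat}. Fitzsimmons remarked (see \cite{PT}) that one can also start from the local Williams decomposition, which he obtains in \cite{Fitz} from the theory of exit systems.

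The obstacle to a direct argument is that $\tau$ is not a stopping time. We avoid it by cutting the path at the hitting time of a level chosen uniformly within $\delta$ of the minimum. After Fubini's theorem the level is deterministic, so the two pieces are independent Brownian paths. Put together in the opposite order, they form a Brownian path again. This gives the exact law of the rearranged bridge for every $\delta<|\lambda|$, and Theorem \ref{main} follows by dominated convergence. Both results quoted in \cite{LPT} are thus replaced by the single computation in Lemma \ref{swap}.

Several ideas come from earlier work. Shifting a bridge at the hitting time of a uniform level is due to Bertoin, Chaumont and Pitman \cite[Theorem 7]{BCP}. Their result, that such a shift produces a first passage bridge, corresponds to $\delta=|\lambda|$. Lemma \ref{swap} is a localized form of it, which we prove directly. Chaumont and Uribe Bravo \cite{CU} approach Theorem \ref{Vervaat} by shifting at a uniform \emph{time} among those at which the path is near its minimum, and then shrinking the window. Integrating over the length of the path and disintegrating afterwards is borrowed from \cite{LPT}.

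Section 2 contains the proof of Theorem \ref{main}. In Section 3 we deduce Theorem \ref{Vervaat} and recover the law of the split position. The Appendix checks the standard representation of first passage bridges used in Section 2.

\section{Path decomposition for Vervaat bridges}
A \emph{path} is a continuous function $w:[0,\zeta]\to\mathbb{R}$ with $w(0)=0$ and finite length $\zeta=\zeta(w)$. We hold it constant after time $\zeta$. Convergence of paths means uniform convergence together with convergence of the lengths. Write $w\oplus w'$ for the path which follows the increments of $w$ and then those of $w'$. If $w=w_1\oplus w_2$ and $\zeta(w_1)=s$, set $\theta(w,s):=w_2\oplus w_1$. Both $\oplus$ and $\theta$ are jointly continuous, and $\theta$ preserves length and endpoint.

Let $D(w):=-\min w$, and let $T_y(w)$ be the first time at which $w$ hits $-y$. Thus $V(w)=\theta(w,T_{D(w)}(w))$. Let $U$ be uniform on $(0,1)$ and independent of all processes below. For $0<\delta<D(w)$, define
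$$
V_\delta(w):=\theta\big(w,T_{D(w)-\delta U}(w)\big).
$$

Let $B$ be a standard Brownian motion, $B[t]$ its restriction to $[0,t]$, and $T_y:=T_y(B)$. The densities of $B_t$ at $\pm x$, and of $T_x$ at $t$, are
$$
p_t(x):=\frac{1}{\sqrt{2\pi t}}\,e^{-x^2/2t}\qquad\mbox{and}\qquad g_t(x):=\frac{x}{t}\,p_t(x)\le \frac1{x^2}\qquad(x>0).
$$
We use the usual versions of the conditioned processes. Let $W$ be a standard Brownian motion in $\mathbb{R}^3$ and $\mathbf{e}$ a unit vector. For $x\ge0$ and $0\le s\le t$, put
\begin{equation}\label{versions}
b^{x,t}_s:=B_s-\frac st\,(B_t+x),\qquad
F^{x,t}_s:=\left|W_s-\frac st\,W_t+\Big(1-\frac st\Big)x\mathbf{e}\right|-x.
\end{equation}
Then $b^{x,t}$ has the law of $B[t]$ given $B_t=-x$. For $x>0$, $F^{x,t}$ has the law of $B[T_x]$ given $T_x=t$, so it is the \emph{first passage bridge} from $0$ to $-x$ (see the Appendix). For $x=0$, it is the three-dimensional Bessel bridge from $0$ to $0$, that is, the \emph{Brownian excursion} of length $t$ \cite[Chapter XII, \S4]{RY}. By \eqref{versions}, the paths $b^{x,t}$ and $F^{x,t}$ depend continuously on $(x,t)\in[0,\infty)\times(0,\infty)$. A tilde denotes an independent copy.

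\subsection{Cutting near the minimum}
We begin with unconditioned Brownian motion.

\begin{lemma}\label{swap}
For $\delta>0$ and every Borel functional $\Phi\ge0$,
\begin{equation}\label{key}
\delta\int_0^\infty\E\big[\Phi(V_\delta(B[t]));\,B_t<-\delta\big]\,dt=\int_\delta^\infty\E\big[T_\delta\,\Phi(B[T_x])\big]\,dx.
\end{equation}
\end{lemma}
\textbf{Proof:} Both sides evaluate $\Phi$ only on paths which end below $-\delta$, so we may assume that it vanishes on all other paths. A level $y>0$ satisfies $D(B[t])-\delta<y\le D(B[t])$ exactly when $T_y\le t<T_{y+\delta}$. By Fubini's theorem, the left side of \eqref{key} is
$$
\int_0^\infty dy\;\E\int_{T_y}^{T_{y+\delta}}\Phi\big(\theta(B[t],T_y)\big)\,dt.
$$
Put $t=T_y+a$. The shifted path consists of the process $y+B_{T_y+\cdot}$ run for time $a$, followed by $B[T_y]$. The condition $t<T_{y+\delta}$ says that the first piece has not hit $-\delta$. By the strong Markov property, $y+B_{T_y+\cdot}$ is a Brownian motion independent of $B[T_y]$. So the last display equals
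$$
\int_0^\infty da\int_0^\infty dy\;\E\big[\Phi\big(B[a]\oplus\widetilde B[\widetilde T_y]\big);\,a<T_\delta\big].
$$
For fixed $a$, the expectation involves $B$ only through $B[a]$. By the Markov property we may therefore take $\widetilde B=B_{a+\cdot}-B_a$. The concatenation is then $B$ itself, stopped at its first visit to $-x$ after time $a$, where $x:=y-B_a$.

Only the values $x>\delta$ contribute. On $\{a<T_\delta\}$ each of them arises from some $y>0$, because $B_a>-\delta$. Moreover the visit in question occurs at $T_x$, because $T_x>T_\delta>a$. Changing variables from $y$ to $x$, we obtain
$$
\int_0^\infty da\;\E\left[1_{\{a<T_\delta\}}\int_\delta^\infty\Phi(B[T_x])\,dx\right],
$$
which is the right side of \eqref{key}. $\square$

\medskip
We now fix the length and the endpoint. From here on, $\Phi\ge0$ is bounded and continuous. For $0\le\delta<x$ and $t>0$, set
\begin{equation}\label{R}
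R(\delta,x,t):=\int_0^t p_z(\delta)\,g_{t-z}(x-\delta)\;\E\,\Phi\big(F^{\delta,z}\oplus\widetilde F^{x-\delta,t-z}\big)\,dz.
\end{equation}
The function $R$ is jointly continuous, including at $\delta=0$. Indeed, after the substitution $z=tr$ with $0<r<1$, the integrand is continuous in $(\delta,x,t)$ and at most $\|\Phi\|_\infty(x-\delta)^{-2}\sqrt{t/r}$.

\begin{proposition}\label{exact}
For $0<\delta<x$ and $t>0$,
\begin{equation}\label{fixed}
p_t(x)\,\E\,\Phi\big(V_\delta(b^{x,t})\big)=R(\delta,x,t).
\end{equation}
\end{proposition}
\textbf{Proof:} Fix $\delta$, and apply Lemma \ref{swap} to $w\mapsto h(-w(\zeta),\zeta)\,\Phi(w)$, with $h\ge0$ Borel. On the left, condition on $B_t=-x$. On the right, the strong Markov property splits $B[T_x]$ into $B[T_\delta]$ and an independent copy of $B[T_{x-\delta}]$. Condition on their lengths $z$ and $t-z$. The weight $T_\delta$ turns the density $g_z(\delta)$ into $z\,g_z(\delta)=\delta\,p_z(\delta)$. Dividing by $\delta$, we get
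$$
\int_0^\infty\!\!\int_\delta^\infty h(x,t)\,p_t(x)\,\E\,\Phi\big(V_\delta(b^{x,t})\big)\,dx\,dt=\int_0^\infty\!\!\int_\delta^\infty h(x,t)\,R(\delta,x,t)\,dx\,dt.
$$
Hence \eqref{fixed} holds for almost every $(x,t)$.

It remains to see that its left side is continuous in $(x,t)$. Let $w_n\to w$ with $D(w)>\delta$, and put $\varepsilon_n:=\sup|w_n-w|$ and $y:=D(w)-\delta U$. Since $|D(w_n)-D(w)|\le\varepsilon_n$, for large $n$ we have
$$
T_{y-2\varepsilon_n}(w)\le T_{D(w_n)-\delta U}(w_n)\le T_{y+2\varepsilon_n}(w).
$$
The increasing function $T_\cdot(w)$ has at most countably many jumps, so it is almost surely continuous at $y$. Thus $V_\delta(w_n)\to V_\delta(w)$ almost surely. Applying this to the paths $b^{x,t}$ and using bounded convergence gives the required continuity. $\square$

\subsection{Passage to the limit}
\textbf{Proof of Theorem \ref{main}:} Take $t=1$ and $x=|\lambda|$ in \eqref{fixed}, so that $b^{x,1}$ is $B^{\lambda,br}$, and let $\delta\downarrow0$. For every path $w$ with $D(w)>0$, the times $T_y(w)$ increase to $T_{D(w)}(w)$ as $y\uparrow D(w)$. Hence $V_\delta(w)\to V(w)$. By bounded convergence and the continuity of $R$,
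\begin{equation}\label{final}
\E\,\Phi\big(V(B^{\lambda,br})\big)=\int_0^1\frac{p_z(0)\,g_{1-z}(|\lambda|)}{p_1(|\lambda|)}\;\E\,\Phi\big(F^{0,z}\oplus\widetilde F^{|\lambda|,1-z}\big)\,dz.
\end{equation}
The fraction equals $f_{Z^\lambda}(z)$ in \eqref{density}. So $V(B^{\lambda,br})$ has the law of the path obtained by drawing $z$ from this density, and then running an excursion of length $z$ followed by an independent first passage bridge to $\lambda$ of length $1-z$. The excursion is strictly positive on $(0,z)$, so $z$ is the first positive zero of that path. $\square$

\medskip
\noindent\textbf{Remark:} The weight $T_\delta$ in \eqref{key} measures the set of possible positions $a$ of the junction between the two pieces. It is the continuous counterpart of the multiplicity with which lattice paths are counted in \cite[Section 2.1]{PT}.

\section{Consequences}
It is noted in \cite{PT} that Theorem \ref{Vervaat} is a limiting case of Theorem \ref{main}. Since Section 2 did not use it, this gives a proof of Vervaat's theorem.

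\medskip
\noindent\textbf{Proof of Theorem \ref{Vervaat}:} Let $x=|\lambda|\downarrow0$. Then $b^{x,1}\to b^{0,1}$ uniformly. The limit almost surely has a unique minimum, so $V(b^{x,1})\to V(b^{0,1})$. A change of variables shows that \eqref{density} is the density of $Z:=N^2/(x^2+N^2)$, where $N$ is standard normal. Take $N$ independent of $W$ and $\widetilde W$. Then $Z\to1$, and \eqref{versions} gives $F^{0,Z}\oplus\widetilde F^{x,1-Z}\to F^{0,1}$ almost surely. Now pass to the limit in \eqref{final}. $\square$

\medskip
The same computation also locates the split, which was done in \cite{PT} by discrete approximation.

\begin{corollary}\cite{PT}
Let $\lambda<0$, and let $1-A^\lambda$ be the first time at which $B^{\lambda,br}$ is minimal. Conditionally on $V(B^{\lambda,br})$, the variable $A^\lambda$ is uniform on $[0,Z^\lambda]$.
\end{corollary}
\textbf{Proof:} Let $\varphi\ge0$ be bounded and continuous. Throughout Section 2, multiply $\Phi(V_\delta(w))$ by $\varphi\big(\zeta(w)-T_{D(w)-\delta U}(w)\big)$. In the proof of Lemma \ref{swap} this factor is $\varphi(a)$, so the weight $T_\delta$ becomes $\int_0^{T_\delta}\varphi(a)\,da$. The integrand in \eqref{R} therefore acquires the bounded continuous factor $z^{-1}\int_0^z\varphi(a)\,da$. Both limiting arguments proved convergence of the cutting times, so they still apply. In place of \eqref{final} we obtain
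$$
\E\big[\varphi(A^\lambda)\,\Phi(V(B^{\lambda,br}))\big]=\E\left[\frac1{Z^\lambda}\int_0^{Z^\lambda}\varphi(a)\,da\;\Phi(V(B^{\lambda,br}))\right].\quad\square
$$

\section{Appendix: Computation for first passage bridges}
The identification of $F^{x,t}$ with the first passage bridge is classical, and is used in both \cite{PT} and \cite{LPT}. We check it here for completeness.

Fix $x>0$, times $0=s_0<s_1<\dots<s_n<t$, and $y_1,\dots,y_n>0$. Put $y_0:=x$. By the reflection principle, Brownian motion killed at $0$ has transition density $q_s(u,v):=p_s(u-v)-p_s(u+v)$. Let $Q:=\prod_{i=1}^n q_{s_i-s_{i-1}}(y_{i-1},y_i)$. By the Markov property at $s_n$, the conditional density of $(x+B_{s_i})_{1\le i\le n}$ given $T_x=t$ is
\begin{equation}\label{fdd}
Q\,\frac{g_{t-s_n}(y_n)}{g_t(x)}.
\end{equation}
The three-dimensional Bessel process has transition density $(v/u)\,q_s(u,v)$ \cite[Chapter VI, \S3]{RY}. So $(|x\mathbf{e}+W_{s_i}|)_{1\le i\le n}$ has density $Q\,y_n/x$. Conditioning on $x\mathbf{e}+W_t=0$ gives the process $x+F^{x,t}$, and multiplies this density by $k_{t-s_n}(y_n)/k_t(x)$, where
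$$
k_s(r):=(2\pi s)^{-3/2}e^{-r^2/2s}=\frac{g_s(r)}{2\pi r}.
$$
The product is again \eqref{fdd}.

\end{document}
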